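# Magic and coherence determine the reachable entanglement of every operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magic and coherence are known to bound the entanglement of an operator from above, and bra-ket entanglement (BKE) has been proposed to indicate which bound matters. How much entanglement a given operator can actually reach has remained open. In this work, we determine it for every state and observable. For Rényi orders 1 ≤ α ≤ 2, one formula gives, to within six bits, the largest entanglement reachable without magic, without coherence, or without either. It shows that each of the three earlier bounds can be too large by half the number of qubits. For Clifford circuits on n qubits we cover every order. The answer is the entropy of a water-filled Pauli spectrum, with a loss that is constant for α ≤ 2 and of the optimal order log min{α, n} otherwise. We then prove that the BKE transition is achievable for all operators, with an explicit correction for their diagonal part. We also discuss consequences for tensor-network and Pauli-truncation simulation.

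***Introduction.—*** Locating the boundary between classical and quantum computation requires knowing which resources make a system hard to simulate. *Entanglement* sets the cost of tensor networks. *Magic* sets the cost of stabilizer and Pauli-truncation methods. *Coherence* sets the cost of sums over computational paths. A quantitative relation among these resources is therefore also a relation among simulation methods.

Such relations have recently appeared in operator space. Dowling, Modi, and White bounded operator entanglement by operator magic [1]. Shang, Chen, Yu, Chiribella, and Zhao placed magic and coherence on the same footing and introduced *bra-ket entanglement* (BKE) to compare them [2]. For a special class, the BKE-matching operators, they showed that entanglement growth requires coherence at low BKE and magic at high BKE.

These results say which resources are necessary. What is sufficient is known in particular settings. Ref. [1] gives average lower bounds, for α ≤ 2, for a Pauli operator under two random ensembles. Ref. [2] observes saturation numerically for a family of product operators. For pure states under permutation circuits, Szász-Schagrin *et al.* obtained upper bounds and showed leading-order saturation at α = 2 [3]. Dowling and Pappalardi computed the operator Page curve for Haar-random unitaries, where no resource is restricted [4].

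In this paper, we give matching upper and lower bounds for arbitrary operators and all three circuit families of Ref. [2]. All proofs are in the supplementary material (SM).

***Reachable entanglement.—*** Let $n\ge4$ be even, let $D=2^n$, and split the qubits into equal halves $A$ and $B$. Logarithms are base 2. Throughout, $O$ is Hermitian with $\mathrm{Tr}\,O^2=1$, and its vectorization is $|O\rangle=\sum_{ij}O_{ij}|i\rangle|j\rangle$. Let $\rho(O)$ be the reduced state of $|O\rangle$ on the ket and bra copies of $A$, a space of dimension $D$. Its Rényi entropy is the *space entanglement* (SE), $H_{SE,\alpha}(O)\le n$.

Let $|P\rangle$ be the normalized vectorization of a Pauli operator $P$. We use three probability distributions,

$$p_P=|\langle P|O\rangle|^2,\qquad u_i=\sum_j|O_{ij}|^2,\qquad w_x=\sum_i|O_{i,i\oplus x}|^2 .$$

Thus $w_0$ is the weight on the diagonal, and $p_I=(\mathrm{Tr}\,O)^2/D$. As in Ref. [2], magic is $H_{BBC,\alpha}=H_\alpha(p)$ and coherence is $H_{CBC,\alpha}=H_\alpha(\{|O_{ij}|^2\})$. The BKE $H_{BKE,\alpha}$ is the Rényi entropy of the density matrix $O^2$.

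The magic-free family $\mathcal F_{BBC}$ is the Clifford group. The coherence-free family $\mathcal F_{CBC}$ consists of permutations of the computational basis with phases. Their intersection is $\mathcal F_{zero}$. For $F\in\{BBC,CBC,zero\}$, the *reachable entanglement* is

$$R_{F,\alpha}(O)=\max_{U\in\mathcal F_F}H_{SE,\alpha}(UOU^\dagger).$$

The generation power of Ref. [2] is $R_{F,\alpha}-H_{SE,\alpha}$. In our notation, Theorem 1 of that work reads

$$R_{BBC,\alpha}\le\min\{n,H_{BBC,\alpha}\},\quad R_{CBC,\alpha}\le\min\{n,H_{CBC,\alpha}\},\quad R_{zero,\alpha}\le\min\{n,H_{BBC,\alpha},H_{CBC,\alpha}\}.\tag{1}$$

***Magic and coherence determine entanglement.—*** We describe each obstruction to entanglement growth by a positive operator on the vectorization space. Two are diagonal in the Pauli basis:

$$\Lambda_{\rm Pauli}=\sum_Pp_P|P\rangle\langle P|,\qquad\Lambda_I=p_I|I\rangle\langle I| .$$

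Five are diagonal in the basis $|i\rangle|j\rangle$, with entries

$$\Lambda_{\rm comp}:|O_{ij}|^2,\quad\Lambda_{\rm ket}:\frac{u_i}{\sqrt D},\quad\Lambda_{\rm bra}:\frac{u_j}{\sqrt D},\quad\Lambda_\oplus:\frac{w_{i\oplus j}}{\sqrt D},\quad\Lambda_{\rm diag}:\frac{w_0\delta_{ij}}{\sqrt D}.$$

For each family we add up obstructions that it cannot remove:

$$\begin{aligned}
\Lambda_{BBC}&=1/D+\Lambda_{\rm Pauli},\\
\Lambda_{CBC}&=1/D+\Lambda_{\rm comp}+\Lambda_{\rm ket}+\Lambda_{\rm bra}+\Lambda_{\rm diag}+\Lambda_I,\\
\Lambda_{zero}&=1/D+\Lambda_{\rm comp}+\Lambda_{\rm ket}+\Lambda_{\rm bra}+\Lambda_\oplus+\Lambda_{\rm Pauli}.
\end{aligned}$$

Finally, define

$$L_{F,\alpha}=\frac{\log\langle O|\Lambda_F^{\alpha-1}|O\rangle}{1-\alpha},\qquad L_{F,1}=-\langle O|\log\Lambda_F|O\rangle .$$

**Theorem 1.** *For every $O$, each of the three families, and $1\le\alpha\le2$,*

$$L_{F,\alpha}-\log17\ \le\ R_{F,\alpha}(O)\ \le\ L_{F,\alpha}+\alpha\log6 .$$

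*The lower bound holds on average over a random circuit from the family, drawn independently of $O$.*

The proof is in SM B. The list of obstructions is thus complete up to six bits. At $\alpha=2$, up to universal additive constants, the theorem reads

$$\begin{aligned}
R_{BBC,2}&\simeq\min\{n,\ H_{BBC,2}\},\\
R_{CBC,2}&\simeq\min\{n,\ H_{CBC,2},\ \tfrac n2+H_2(u),\ \tfrac n2-2\log w_0,\ -2\log p_I\},\\
R_{zero,2}&\simeq\min\{n,\ H_{BBC,2},\ H_{CBC,2},\ \tfrac n2+H_2(u),\ \tfrac n2+H_2(w)\}.
\end{aligned}\tag{2}$$

The $p_I$ term reflects the invariance of the identity component, noted for Haar dynamics in Ref. [4]. Ref. [3] has a counterpart for states.

Each bound in Eq. (1) can fail badly. In the following cases it gives $n$, while the true value is $n/2+O(1)$:

- For $\mathcal F_{CBC}$, take $O\propto Z_1$.
- For $\mathcal F_{zero}$, take $O$ proportional to a product of $n/2$ disjoint $CZ$ gates.
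- For $\mathcal F_{BBC}$ at $\alpha=1$, put half of the weight on one Pauli operator and spread the rest evenly.

***Clifford circuits at every Rényi order.—*** For Clifford circuits we can remove the restriction on $\alpha$. Define the *water-filled Pauli spectrum* $\bar p$, a distribution on $D$ points, as follows. If $p$ has at most $D$ nonzero entries, keep them, pad with zeros, and set $\nu=0$. Otherwise, let $\nu$ solve $\sum_P\min\{1,p_P/\nu\}=D$. Keep the entries larger than $\nu$, and set the remaining entries of $\bar p$ equal to $\nu$.

**Theorem 2.** *Let $m=\max\{2,\min\{\alpha,n\}\}$. There is a universal constant $c$ such that, for every $O$ and every $0\le\alpha\le\infty$,*

$$H_\alpha(\bar p)-4\log m-c\ \le\ R_{BBC,\alpha}(O)\ \le\ H_\alpha(\bar p).$$

*For $2/3\le\alpha\le2$, the loss is at most $\log5$. The logarithm is unavoidable: for all large $n$ and every $\alpha$, some $O$ satisfies*

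$$R_{BBC,\alpha}(O)\le H_\alpha(\bar p)-\log m+\log\log m+c .$$

The proof is in SM C. Since $\nu\le1/D$, we have $H_\alpha(\bar p)\ge\min\{n,H_{BBC,\alpha}\}-1/(\alpha-1)$ for $\alpha>1$. The magic bound of Refs. [1,2] is therefore tight up to a constant, for every operator, at each fixed finite $\alpha>1$. At $\alpha=\infty$ its worst-case gap is $\Theta(\log n)$.

***BKE decides which resource suffices.—*** We now return to the transition of Ref. [2]. Its achievability needs no matching assumption.

**Theorem 3.** *Every $O$ with $H_{BKE,1}(O)=r$ satisfies*

$$R_{BBC,1}(O)\ge n-r-3,\qquad R_{CBC,1}(O)\ge r-nw_0-9 .$$

*If $O$ is traceless, $nw_0$ can be replaced by $nw_0/2$.*

The proof is in SM D. No unitary can produce more than $n$ bits. Hence magic adds at most $r+3$ bits to what Clifford circuits achieve. For an operator with zero diagonal, coherence adds at most $n-r+9$ bits to what incoherent circuits achieve.

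These bounds are optimal up to the constants. For $O\propto X^{\otimes r}\otimes|0\rangle\langle0|^{\otimes(n-r)}$ with $r\ge1$, Eqs. (1) and (2) give

$$R_{BBC,1}\simeq n-r,\qquad R_{CBC,1}\simeq r,\qquad R_{zero,1}\simeq\min\{r,n-r\}.$$

This is the family studied numerically in Ref. [2]. The operators $I$ and $Z_1$ show that neither diagonal correction can be reduced.

***Implications for classical simulation.—*** We give three consequences.

*Marginal probabilities.* The observable $O\propto I^{\otimes n_1}\otimes|\mathbf s\rangle\langle\mathbf s|$, with $n_2=n-n_1$ measured qubits, has $R_{BBC,2}\simeq n_2$ and $R_{CBC,2}\simeq\min\{n_1,n/2,2n_2\}$. Equation (1) gives only $R_{CBC,2}\le n_1$. When few qubits are measured, the Rényi-2 SE thus stays small under every incoherent circuit, although the BKE is nearly maximal.

*Thermal states.* If $O$ is proportional to a Gibbs state at inverse temperature $\beta$, then $r$ is the thermal entropy $S(2\beta)$. For every Hamiltonian, Clifford circuits alone reach an SE of at least $n-S(2\beta)-3$.

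*Tensor networks versus Pauli truncation.* A sum of $\chi$ Pauli operators has Schmidt rank at most $\chi$ after any Clifford circuit. We obtain a robust converse (SM C.2).

**Corollary 1.** *Let $\epsilon>0$ and $1\le\chi<D/288$. Suppose every Clifford conjugate of $O$ is within squared Frobenius distance $\epsilon$ of an operator of Schmidt rank at most $\chi$. Then $O$ is within squared distance $288\epsilon$ of a linear combination of at most $288\chi$ Pauli operators.*

***Outlooks.—*** The resource bounds of Refs. [1,2], once completed by the terms above, determine the reachable entanglement of every state and observable. Several questions remain. For $\mathcal F_{CBC}$ and $\mathcal F_{zero}$, our characterization covers only $1\le\alpha\le2$. The best coefficient of $\log m$ in Theorem 2 lies between 1 and 4, and we have not optimized the large constant $c$. We have also left aside unequal bipartitions and limits on circuit depth.

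## References

[1] N. Dowling, K. Modi, and G. A. L. White, arXiv:2501.18679.

[2] Z.-X. Shang, S.-Y. Chen, W. Yu, G. Chiribella, and Q. Zhao, arXiv:2505.09512.

[3] D. Szász-Schagrin, M. Mazzoni, B. Bertini, K. Klobas, and L. Piroli, arXiv:2505.06158.

[4] N. Dowling and S. Pappalardi, arXiv:2605.02995.

[5] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[6] K. Li, Y. Yao, and M. Hayashi, arXiv:2111.01075.

[7] M. Jaber, V. M. Kumar, and D. Zuckerman, arXiv:2505.14061.

[8] R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory **48**, 569 (2002).

[9] N. Alon, M. Dietzfelbinger, P. B. Miltersen, E. Petrank, and G. Tardos, J. ACM **46**, 667 (1999).

[10] R. Latała, Ann. Probab. **25**, 1502 (1997).

[11] M. B. Plenio, S. Virmani, and P. Papadopoulos, J. Phys. A **33**, L193 (2000).

---

# Supplementary material

## A. Preliminaries

### A.1 Matrix inequalities

We write $\|\cdot\|_\alpha$ for Schatten and vector norms, and $\tau$ for the normalized trace. We use Hölder's inequality and the following standard facts [5].

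- The functions $x^s$ for $0<s\le1$, and $x/(x+t)$ for $t>0$, are operator monotone and operator concave on $[0,\infty)$. The logarithm is operator monotone.
- The map $X\mapsto\tau(e^X)$ is convex on Hermitian matrices, and $\tau(e^{X+Y})\le\tau(e^Xe^Y)$ (Golden–Thompson).

We also use Lemma 1 of Ref. [2] in its majorization form: the spectrum of $\rho(O)$ majorizes $p$.

### A.2 Pauli twirls

Let $V_S\cong\mathbb F_2^{2|S|}$ be the symplectic space of Pauli operators on the qubits $S$, modulo phases. A pair $P,P'\in V_S$ gives the Hermitian unitary $g=P\otimes P'^*$ on the vectorization space. For a subgroup $\Gamma$ of pairs, $\mathcal T_\Gamma(Y)$ denotes the average of $gYg$ over $\Gamma$. Four cases recur:

- $\mathcal T_{\rm ket}$ ($P'=I$) depolarizes the ket register.
- $\mathcal T_{\rm bra}$ ($P=I$) depolarizes the bra register.
- $\mathcal T_{\rm Pauli}$ ($P=P'$) dephases in the basis $|P\rangle$.
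- $\mathcal T_{\rm all}$ depolarizes both registers.

A *random subsystem* of $\ell$ qubits is the image $W$ of the Pauli space of $\ell$ fixed qubits under a uniform Clifford on $S$. By Witt's theorem, it is uniform among the nondegenerate subspaces of size $q=4^\ell$.

**Lemma 1.** *(i) For $Y\ge0$,*

$$\mathbb E\sum_{(P,P')\in W^2\setminus\{(I,I)\}}gYg\ \le\ q(\mathcal T_{\rm ket}+\mathcal T_{\rm bra}+\mathcal T_{\rm Pauli})(Y)+q^2\mathcal T_{\rm all}(Y).$$

*(ii) With probability above $1/4$, $2\ell$ independent uniform elements of $V_S$ span a nondegenerate subspace of size $q$. Conditioned on this event, their span is a random subsystem.*

*Proof.* Let $v=|V_S|$. A nonzero vector lies in $W$ with probability $(q-1)/(v-1)\le q/v$. A linearly independent pair lies in $W$ with probability $\frac{(q-1)q}{(v-1)v}$ if it anticommutes, and $\frac{(q-1)(q-4)}{(v-1)(v-4)}$ if it commutes. Both are at most $(q/v)^2$. Every dependent pair has $P'=I$, $P=I$, or $P=P'$. Summing gives (i).

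For (ii), put $N=|S|$. The probability is

$$\frac{|Sp_{2N}|\,|GL_{2\ell}|}{|Sp_{2\ell}|\,|Sp_{2N-2\ell}|\,2^{4\ell N}}\ \ge\ \prod_{j\ge1}(1-2^{-j})>\frac14,$$

where we used $|Sp_{2N}|=2^{2N^2+N}\prod_{j\le N}(1-4^{-j})$. Uniformity follows by symmetry. ∎

## B. Magic and coherence determine SE

We prove Theorem 1 for $1<\alpha\le2$. The case $\alpha=1$ follows by taking limits. Write $\mathcal U=U\otimes U^*$.

### B.1 The upper bound

For $U\in\mathcal F_F$ we have $\Lambda_F(UOU^\dagger)=\mathcal U\Lambda_F(O)\mathcal U^\dagger$. Indeed, Cliffords permute the Pauli basis, and incoherent unitaries permute the computational basis and fix $|I\rangle$. The permutations in $\mathcal F_{zero}$ are affine, so they also permute the values of $i\oplus j$. Hence $L_{F,\alpha}$ is invariant, and it suffices to bound $H_{SE,\alpha}(O)$.

Each summand $\Lambda_k$ of $\Lambda_F$ is diagonal in a product basis $|a\rangle_A|b\rangle_B$. Let $\sigma_k$ be the diagonal operator on $A$ with entries $\max_b\Lambda_k(a,b)$. Then

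$$\Lambda_k\le\sigma_k\otimes I,\qquad\mathrm{Tr}\,\sigma_k^\alpha\le\langle O|\Lambda_k^{\alpha-1}|O\rangle .$$

The second relation is checked case by case.

- For $1/D$, both sides equal $D^{1-\alpha}$.
- For $\Lambda_{\rm Pauli}$, $\Lambda_I$ and $\Lambda_{\rm comp}$, the right side equals $\mathrm{Tr}\,\Lambda_k^\alpha$.
- For $\Lambda_{\rm ket}$, each value $u_i/\sqrt D$ is selected for at most $\sqrt D$ labels $a$. So $\mathrm{Tr}\,\sigma_k^\alpha\le\sqrt D\sum_i(u_i/\sqrt D)^\alpha$, which is the right side. The same count applies to $\Lambda_{\rm bra}$, $\Lambda_\oplus$ and $\Lambda_{\rm diag}$.

Put $Z=\langle O|\Lambda_F^{\alpha-1}|O\rangle$ and $\sigma=\sum_k\sigma_k$. Operator monotonicity gives $\|\sigma_k\|_\alpha^\alpha\le Z$, so $\|\sigma\|_\alpha\le6Z^{1/\alpha}$. It also gives

$$Z\le\mathrm{Tr}\,\rho\,\sigma^{\alpha-1}\le\|\rho\|_\alpha\,6^{\alpha-1}Z^{1-1/\alpha}.$$

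Thus $\mathrm{Tr}\,\rho^\alpha\ge6^{-\alpha(\alpha-1)}Z$, which is the upper bound.

### B.2 The lower bound

We average inside an operator concave function, as is done in privacy amplification [6]. For a random $U$, write $\rho=\rho(UOU^\dagger)$ and define

$$K=\mathbb E\ \mathcal U^\dagger(\rho\otimes I_B)\,\mathcal U .$$

**Lemma 2.** *If $K\le\Lambda$ and $f$ is operator monotone and operator concave, then $\mathbb E\,\mathrm{Tr}\,\rho f(\rho)\le\langle O|f(\Lambda)|O\rangle$. In particular,*

$$\mathbb E\,H_\alpha(\rho)\ge\frac{\log\langle O|\Lambda^{\alpha-1}|O\rangle}{1-\alpha}.$$

*Proof.* We have $\mathrm{Tr}\,\rho f(\rho)=\langle O|f(\mathcal U^\dagger(\rho\otimes I)\mathcal U)|O\rangle$. Apply concavity and then monotonicity. The last claim uses $f(x)=x^{\alpha-1}$ and concavity of the scalar logarithm. ∎

It remains to find an ensemble with $K\le17\Lambda_F$ for each family. Put $\psi=|O\rangle\langle O|$. Writing the partial trace as a Pauli twirl, any ensemble of Cliffords satisfies

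$$K=\frac1D\sum_{P,P'}\Pr[UPU^\dagger,\,UP'U^\dagger\in V_B]\ g\psi g .\tag{3}$$

**Lemma 3.** *For a uniform Clifford, $K\le\Lambda_{\rm Pauli}+4/D$.*

*Proof.* Apply Lemma 1(i) to Eq. (3) with $q=D$. The Pauli twirl gives $\Lambda_{\rm Pauli}$. The identity pair and the other three twirls each contribute at most $1/D$. ∎

**Lemma 4.** *There is an ensemble in $\mathcal F_{zero}$ with*

$$K\le4/D+\Lambda_{\rm Pauli}+\Lambda_{\rm comp}+2(\Lambda_{\rm ket}+\Lambda_{\rm bra}+\Lambda_\oplus).$$

*Proof.* Label $X^xZ^z$ by $(x,z)$. A random CNOT circuit followed by random $S$ and $CZ$ gates implements

$$(x,z)\mapsto(Mx,\ M^{-T}z+\Sigma Mx),$$

with $M$ a uniform invertible matrix and $\Sigma$ a uniform symmetric matrix.

Let $k\le2$ be the dimension of the span of $P,P'$, and let $k_1$ be the dimension of the span of their $x$ parts. Choose a basis of the first span with $k_1$ vectors $(x_s,z_s)$ having independent $x_s$, and $k-k_1$ vectors $(0,z_t)$. For the images to lie in $V_B$, all $Mx_s$ and $M^{-T}z_t$ must vanish on $A$.

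This has probability at most $D^{-k/2}$. If only one kind of vector occurs, the images span a uniform $k$-dimensional subspace, and the bound is immediate. Otherwise, $(Mx,M^{-T}z)$ is uniform among pairs of nonzero vectors with the given inner product. The probability is then

$$\frac{(\sqrt D-1)(\sqrt D/2-e)}{(D-1)(D/2-e)}\le\frac1D,\qquad e=1-x\cdot z\in\{0,1\}.$$

Given such an $M$, the $A$ parts of the vectors $\Sigma Mx_s$ are independent and uniform. The remaining conditions therefore have probability $D^{-k_1/2}$.

Let $\Gamma$ be the group of pairs that satisfy all linear relations of $(P,P')$, and whose $x$ parts satisfy all linear relations of $(x,x')$. Then $|\Gamma|=D^{k+k_1}$, so the probability in Eq. (3) is at most $|\Gamma|^{-1/2}$. Hence

$$K\le\sum_\Gamma\frac{\sqrt{|\Gamma|}}{D}\,\mathcal T_\Gamma(\psi).$$

There are twelve such groups.

| $(k,k_1)$ | Action of $\mathcal T_\Gamma$ | Bound on contribution |
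|---|---|---|
| $(0,0)$ | identity map | $1/D$ |
| $(1,0)$ | pinching by $i$, by $j$, or by $i\oplus j$ | $\Lambda_{\rm ket}+\Lambda_{\rm bra}+\Lambda_\oplus$ |
| $(1,1)$ | $\mathcal T_{\rm ket}$, $\mathcal T_{\rm bra}$, or $\mathcal T_{\rm Pauli}$ | $2/D+\Lambda_{\rm Pauli}$ |
| $(2,0)$ | dephasing in the basis $(i,j)$ | $\Lambda_{\rm comp}$ |
| $(2,1)$ | dephasing, then averaging at fixed $i$, $j$, or $i\oplus j$ | $\Lambda_{\rm ket}+\Lambda_{\rm bra}+\Lambda_\oplus$ |
| $(2,2)$ | $\mathcal T_{\rm all}$ | $1/D$ |

In the second row, each block of the pinched state has trace $u_i$, $u_j$, or $w_x$, which bounds its norm. Adding the rows proves the lemma. ∎

**Lemma 5.** *There is an ensemble in $\mathcal F_{CBC}$ with $K\le17\Lambda_{CBC}$.*

*Proof.* Apply a uniform permutation $\pi$, then independent signs $\varepsilon_i$, then the ensemble of Lemma 4. Let $\mathcal M$ be the vectorized action of the first two steps. We must average the bound of Lemma 4 for $\mathcal M|O\rangle$, conjugated back by $\mathcal M$. Only $\Lambda_\oplus$ and $\Lambda_{\rm Pauli}$ change.

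Consider $\Lambda_\oplus$. Its entries with $i=j$ give $\Lambda_{\rm diag}$. For distinct unordered pairs $\{i,j\}$ and $\{i',j'\}$,

$$\Pr[\pi(i)\oplus\pi(j)=\pi(i')\oplus\pi(j')]\le\frac1{D-3}.$$

The averaged entry at $i\ne j$ is therefore at most $(2|O_{ij}|^2+\frac1{D-3})/\sqrt D$. Since $D\ge16$, the term $2\Lambda_\oplus$ averages to at most $2\Lambda_{\rm diag}+\Lambda_{\rm comp}+1/D$.

Now test the Pauli term on a unit vector $|v\rangle$. We obtain

$$\sum_P\mathbb E\,|\langle P|\mathcal M|O\rangle|^2\,|\langle P|\mathcal M|v\rangle|^2 .$$

The term $P=I$ equals $\langle v|\Lambda_I|v\rangle$. For $P=(x,z)\ne I$, we write $\langle P|\mathcal M|v\rangle$ as a sum with independent signs.

- If $x\ne0$, condition on $\pi$ and use the signs $\varepsilon_i\varepsilon_{i\oplus x}$ of the disjoint pairs $\{i,i\oplus x\}$.
- If $x=0$, choose $y$ with $y\cdot z=1$. Composing $\pi$ with independent swaps of the pairs $\{i,i\oplus y\}$ preserves its distribution and supplies the signs.

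In both cases the squared coefficients sum to at most $2w'_x(v)/D$, where $w'_x$ is the weight $w_x$ after permuting. Use $\mathbb E|\sum_s\varepsilon_sa_s|^4\le3(\sum_s|a_s|^2)^2$ and Cauchy–Schwarz. The term labelled $(x,z)$ is then at most $12\,\mathbb E[w'_x(O)w'_x(v)]/D^2$.

Summing over $x$ and $z$, the Pauli term averages to at most $\Lambda_I+12/D$. Altogether,

$$K\le17/D+\Lambda_I+2(\Lambda_{\rm comp}+\Lambda_{\rm ket}+\Lambda_{\rm bra}+\Lambda_{\rm diag}).\qquad∎$$

Lemmas 2–5 complete the proof of Theorem 1.

## C. Clifford circuits at every order

In this section $U$ is a uniform Clifford. Let $\mathsf M(O)$ be the $D\times D$ matrix of Pauli coefficients of $O$, with rows indexed by $V_A$ and columns by $V_B$. Then $\rho(O)=\mathsf M\mathsf M^\dagger$ in the Pauli basis.

Lemmas 2 and 3 extend by scaling to an unnormalized operator with Pauli weights $p'$ of total mass $\kappa$:

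$$\mathbb E\,\mathrm{Tr}\,\rho f(\rho)\le\sum_Pp'_P\,f(p'_P+4\kappa/D).\tag{4}$$

### C.1 The upper bound and orders $2/3\le\alpha\le2$

Suppose $k$ entries of $p$ exceed $\nu$. The ordered partial sums of the spectrum of $\rho$ dominate those of $p$, are concave in the index, and reach 1 at index $D$. The partial sums of $\bar p$ agree with those of $p$ up to index $k$, and then grow linearly to 1. Hence the spectrum of $\rho$ majorizes $\bar p$, which proves the upper bound in Theorem 2. Note also that $\bar p$ majorizes $p$.

Put $\hat p_P=\max\{p_P,\nu\}$. For any function $\phi$, summing over nonzero weights,

$$\sum_Pp_P\,\phi(\hat p_P)=\sum_i\bar p_i\,\phi(\bar p_i).\tag{5}$$

For $0<\gamma\le1$, let $O_\gamma$ be obtained by multiplying each nonzero Pauli coefficient of $O$ by $\hat p_P^{\gamma-1}$. Its weights satisfy $p'_P=p_P\hat p_P^{2\gamma-2}\le\hat p_P^{2\gamma-1}$. We take $\gamma>1/2$ and put $y_i=\bar p_i^{2\gamma-1}$. By Eq. (5), the total mass is $\kappa=\sum_iy_i$. For $1<\beta\le2$, Eqs. (4) and (5) give

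$$\mathbb E\,\|\mathsf M(UO_\gamma U^\dagger)\|_{2\beta}^{2\beta}\le\sum_{i=1}^Dy_i(y_i+4\kappa/D)^{\beta-1}\le5^{\beta-1}\|y\|_\beta^\beta .\tag{6}$$

The last step uses Hölder's inequality and the fact that replacing $y$ by its mean does not increase $\|y\|_\beta$.

For $1<\alpha\le2$, take $\gamma=1$ and $\beta=\alpha$. This gives a loss of at most $\log5$.

For $2/3\le\alpha<1$, take $\gamma=\alpha$ and $\beta=\alpha/(2\alpha-1)$. Then $Z:=\sum_i\bar p_i^\alpha$ equals both $\|y\|_\beta^\beta$ and $\langle O_\alpha|O\rangle$. Choose $U$ that meets the bound in Eq. (6). Since $\frac1{2\alpha}+\frac1{2\beta}=1$,

$$Z\le\|\mathsf M(UOU^\dagger)\|_{2\alpha}\,(5^{\beta-1}Z)^{1/2\beta}.$$

This rearranges to $\mathrm{Tr}\,\rho^\alpha\ge5^{\alpha-1}Z$, again a loss of at most $\log5$. The case $\alpha=1$ follows by continuity.

### C.2 Orders $\alpha<2/3$

For a matrix with singular values $s_i$, the Eckart–Young theorem gives

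$$F_t(\mathsf M):=\sum_i\min\{s_i^2,t\}=\min_{\mathsf N}\big(t\operatorname{rank}\mathsf N+\|\mathsf M-\mathsf N\|_2^2\big).$$

Thus $F_t$ does not increase on passing to a submatrix, and

$$F_t(\mathsf M+\mathsf N)\ge F_t(\mathsf M)-t\operatorname{rank}\mathsf N,\qquad F_t(\mathsf M+\mathsf N)\ge\tfrac12F_t(\mathsf M)-\|\mathsf N\|_2^2.\tag{7}$$

**Lemma 6.** *Let $f(t)=\sum_P\min\{p_P,t\}$. For every $t>0$,*

$$\mathbb E\,F_t(\mathsf M(UOU^\dagger))\ge\min\{f(t),tD\}/144 .$$

*Proof.* First suppose $f(t)\le tD/8$. Call $P$ heavy if $p_P>t$, and light otherwise. Let there be $k$ heavy Paulis, and let the light ones have mass $\kappa$. Then $f(t)=kt+\kappa$.

Apply Eq. (4) to the light part with the function $x/(x+t)$. Since $\min\{x,t\}\ge x-x^2/(x+t)$, the expected $F_t$ of this part is at least

$$\sum_{P\text{ light}}\frac{p_P\,t}{t+p_P+4\kappa/D}\ge\frac{2\kappa}5 .$$

The heavy part has rank at most $k$, so Eq. (7) gives

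$$\mathbb E\,F_t\ge2\kappa/5-kt.\tag{8}$$

Next, two distinct Paulis land in the same row with probability at most $1/D$, and likewise for columns. Each heavy Pauli therefore shares neither its row nor its column with another heavy one, with probability at least $1-2k/D\ge3/4$.

Keep the rows and columns of these isolated Paulis. In this submatrix the heavy part is diagonal up to ordering, with squared entries above $t$. The light part has expected squared norm at most $k\kappa/D\le kt/8$. By Eq. (7),

$$\mathbb E\,F_t\ge3kt/8-kt/8=kt/4 .$$

Adding six times this inequality to Eq. (8) gives $\mathbb E\,F_t\ge f(t)/18$.

If $f(t)>tD/8$, choose $t'>t$ with $f(t')=t'D/8$. Then $\mathbb E\,F_t\ge(t/t')\,\mathbb E\,F_{t'}\ge tD/144$. ∎

Since $\bar p$ majorizes $p$, we have $\sum_i\min\{\bar p_i,t\}\le\min\{f(t),tD\}$. Integrate Lemma 6 using

$$x^\alpha=\alpha(1-\alpha)\int_0^\infty\min\{x,t\}\,t^{\alpha-2}\,dt .$$

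We obtain $\mathbb E\,\mathrm{Tr}\,\rho^\alpha\ge\sum_i\bar p_i^\alpha/144$. For $0<\alpha<2/3$ the loss is at most $3\log144<22$. The case $\alpha=0$ follows by a limit, since there are finitely many Cliffords up to phase.

*Proof of Corollary 1.* Take $t=\epsilon/\chi$. By assumption $F_t\le2\epsilon$ for every $U$. Since $tD>288\epsilon$, Lemma 6 gives $f(t)\le288\epsilon$. Keeping the heavy Paulis proves the claim. ∎

### C.3 Orders $\alpha>2$

Operator concavity is no longer available. We instead adapt two ideas from linear hashing. The first is the potential function of Jaber, Kumar, and Zuckerman [7], which we extend to matrices with the Golden–Thompson step of Ref. [8]. The second is the comparison with a slightly finer hash, due to Alon *et al.* [9].

**Lemma 7.** *Let $\mathcal A$ be a full matrix algebra or its diagonal subalgebra. Let $g_1,\dots,g_k$ be independent random unitaries that preserve $\mathcal A$ and satisfy $\mathbb E\,g_sYg_s^\dagger=\tau(Y)I$ on $\mathcal A$. For $0\le X_0\in\mathcal A$, set $X_s=X_{s-1}+g_sX_{s-1}g_s^\dagger$. Then $\ln\tau(e^{X_k})\ge0$, and*

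$$\mathbb E\ln\tau(e^{X_k})\le2^k\ln\tau(e^{X_0}).$$

*Proof.* By Golden–Thompson and Jensen's inequality,

$$\mathbb E_{g_s}\ln\tau(e^{X_s})\le\ln\mathbb E_{g_s}\tau(e^{X_{s-1}}g_se^{X_{s-1}}g_s^\dagger)=2\ln\tau(e^{X_{s-1}}).$$

Iterate. ∎

By Lemma 1(ii), conditioning uniform Pauli generators to span a subsystem multiplies this bound by at most 4.

Assume for now that $2<\alpha\le n$ and $n\ge10$. Smaller $n$ is absorbed in the constant $c$. Choose the least $\ell$ with $h:=2^\ell\ge2\alpha+2$, and put $q=h^2\le36\alpha^2$. Then $\ell\le n/2$, so we can split $B=CB'$ with $\ell$ qubits in $C$.

For a unit vector $|\Psi\rangle$ in the vectorization space, let $\rho$, $\rho_B$ and $\sigma$ be its marginals on $A$, $B$ and $AC$. Define

$$Y=\frac1q\mathrm{Tr}_C\ln(1+D\sigma),\qquad\Phi_0=\tau(e^{hY}),\qquad J=\sum_{g\ne I}\mathrm{Tr}(\rho_B^{\alpha-1}g\rho_Bg),$$

where $g$ runs over the $q^2$ Pauli pairs on $C$.

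**Lemma 8.** *For every $|\Psi\rangle$,*

$$\mathrm{Tr}\,\rho^\alpha\le2\Phi_0(8q)^\alpha D^{1-\alpha}+16J .$$

*Proof.* Write the Schmidt decomposition as $|\Psi\rangle=\sum_is_i|a_i\rangle|b_i\rangle$. Fix $t>0$, and let $N_t$ count the indices with $s_i^2>t$. Summing over these indices, set

$$|\varphi\rangle=\sum|a_i\rangle|b_i\rangle,\qquad Q^A_t=\sum|a_i\rangle\langle a_i|,\qquad Q^B_t=\sum|b_i\rangle\langle b_i| .$$

Expand in the Pauli basis of $C$:

$$G:=\mathrm{Tr}_{B'}|\Psi\rangle\langle\varphi|=\frac1q\sum_g\Xi_g\otimes g,\qquad\Xi_g=\mathrm{Tr}_B\big(g|\Psi\rangle\langle\varphi|\big).$$

Here $\Xi_I=\rho^{1/2}Q_t^A$ and $\|\Xi_g\|_2^2=\mathrm{Tr}(Q^B_tg\rho_Bg)$. With $\eta_t^2=\sum_{g\ne I}\|\Xi_g\|_2^2$, orthogonality gives

$$\|G-\Xi_I\otimes I/q\|_2=\eta_t/\sqrt q .$$

Let $\theta=t/(8q)$, let $\Pi$ project onto the eigenvalues of $\sigma$ above $\theta$, and put $T=\mathrm{Tr}_C\Pi/q$. View $\Psi$ and $\varphi$ as matrices across $AC|B'$. Then $G=\Psi\varphi^\dagger$ and $\sigma=\Psi\Psi^\dagger$, so $\|(1-\Pi)G\|_2\le\sqrt{\theta N_t}$. The triangle inequality yields

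$$\sqrt{\mathrm{Tr}\,\Xi_I^2(1-T)}\le\sqrt{q\theta N_t}+\eta_t .$$

Since $\Xi_I^2\ge tQ^A_t$ and $0\le T\le1$, squaring gives

$$t\,(N_t-\mathrm{Tr}\,Q^A_tT)\le tN_t/4+2\eta_t^2 .$$

Let $N'_t$ count the eigenvalues of $T$ above $1/2$. Then $\mathrm{Tr}\,Q^A_tT\le(N_t+N'_t)/2$, and hence

$$N_t\le2N'_t+8\eta_t^2/t.\tag{9}$$

Because $Y\ge\ln(1+D\theta)\,T$, at least $N'_t$ eigenvalues of $Y$ exceed $\frac12\ln(1+D\theta)$. Therefore

$$N'_t\le D\Phi_0(1+D\theta)^{-h/2}\le D\Phi_0\Big(1+\frac{Dt}{8q}\Big)^{-\alpha-1}.$$

Integrate Eq. (9) against $\alpha t^{\alpha-1}dt$. The left side becomes $\mathrm{Tr}\,\rho^\alpha$. For the right side, use

$$\int_0^\infty\frac{\alpha x^{\alpha-1}\,dx}{(1+x)^{\alpha+1}}=1,\qquad\int_0^\infty\alpha t^{\alpha-2}Q^B_t\,dt=\frac\alpha{\alpha-1}\rho_B^{\alpha-1}\le2\rho_B^{\alpha-1}.\qquad∎$$

We apply Lemma 8 to $|\Psi\rangle=\mathcal U|O\rangle$. Put $\mu=\|\bar p\|_\alpha$, and note that $\mu\ge\max\{\|p\|_\alpha,D^{1/\alpha-1}\}$. We estimate four random quantities.

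*(a) The potential $\Phi_0$.* Composing $U$ with a uniform Clifford on $AC$ preserves its distribution. We may therefore fix $\sigma$ and regard $C$ as a random subsystem of $AC$, spanned by $P_1,P_1',\dots,P_\ell,P'_\ell$.

Use Lemma 7 with $g_s=P_s\otimes P_s'^*$ and $X_0=\ln(1+D\sigma)$, for which $\tau(e^{X_0})=1+1/q$. Twirling $X_\ell$ over all Pauli pairs on $C$ gives $hY\otimes I$. Convexity then gives $\Phi_0\le\tau(e^{X_\ell})$, so

$$\mathbb E\ln\Phi_0\le4h/q\le1 .$$

*(b) The ket and bra twirls.* Let $\omega=\mathrm{Tr}_A(UO^2U^\dagger)$. The ket and bra marginals of $\rho_B$ are $\omega$ and $\omega^*$.

Use Lemma 7 with $X_0=O^2$ and $n$ Pauli generators of the random subsystem $U^\dagger V_AU$. Then $X_n$ is unitarily equivalent to $\sqrt D\,I\otimes\omega$. Since $\tau(e^{X_0})\le1+(e-1)/D$, the potential $\Phi_1=\tau(e^{\sqrt D\omega})$ has $\mathbb E\ln\Phi_1\le7$. The inequality $x^\alpha\le\alpha^\alpha e^x$ gives

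$$\|\mathcal T_{\rm ket}(\rho_B)\|_\alpha=\|\mathcal T_{\rm bra}(\rho_B)\|_\alpha\le\alpha\,\Phi_1^{1/\alpha}\mu .$$

*(c) The Pauli twirl.* The eigenvalues of $\mathcal T_{\rm Pauli}(\rho_B)$ are the masses that $p$ gives to the $D$ cosets of $U^\dagger V_AU$. Following Latała's choice of potential [10], take

$$X_0(P)=\alpha\ln(1+p_P/\lambda),\qquad\lambda=(\alpha+1)D^{-1/\alpha}\mu\ge(\alpha+1)/D .$$

Use the diagonal case of Lemma 7, with translations by $n$ generators of this subsystem, and put $\Phi_2=\tau(e^{X_n})$.

Separating the cases $x\le1/\alpha$ and $x>1/\alpha$ shows that $(1+x)^\alpha-1\le2\alpha x+(\alpha+1)^\alpha x^\alpha$. Hence $\tau(e^{X_0})\le1+3D/D^2$, and $\mathbb E\ln\Phi_2\le12$. On a coset of mass $y$ we have $e^{X_n}\ge(1+y/\lambda)^\alpha$. Therefore

$$\|\mathcal T_{\rm Pauli}(\rho_B)\|_\alpha\le(D\Phi_2)^{1/\alpha}\lambda=(\alpha+1)\Phi_2^{1/\alpha}\mu .$$

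*(d) The term $J$.* Compose $U$ with a uniform Clifford on $B$. This preserves the distribution of $U$ and leaves $\|\rho\|_\alpha$, $\Phi_1$ and $\Phi_2$ unchanged. It makes $C$ a random subsystem of $B$.

Apply Lemma 1(i) to $\rho_B$, for which $\mathcal T_{\rm all}(\rho_B)=I/D$. By Hölder's inequality, (b), (c), and $2\alpha\le q$, the average of $J$ over this extra Clifford is at most

$$q^2\mu\,\|\rho\|_\alpha^{\alpha-1}(1+\Phi_1+\Phi_2).$$

We now combine the estimates. By Markov's inequality, each of the four nonnegative quantities $\ln\Phi_0$, $\ln\Phi_1$, $\ln\Phi_2$ and $J$ exceeds five times its stated bound with probability at most $1/5$. So some Clifford avoids all four events. For this Clifford, Lemma 8 gives

$$\|\rho\|_\alpha^\alpha\le c_1(8q\mu)^\alpha+c_1q^2\mu\,\|\rho\|_\alpha^{\alpha-1},$$

with a universal $c_1$. One of the two terms is at least half of the left side. In either case $\|\rho\|_\alpha\le c_2\alpha^4\mu$, with a universal $c_2\ge1$. Thus

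$$H_\alpha(\bar p)-H_\alpha(\rho)\le\frac\alpha{\alpha-1}\log(c_2\alpha^4)\le4\log\alpha+O(1).$$

For $\alpha>n$, use the Clifford chosen for order $n$. Then

$$H_\alpha(\rho)\ge H_\infty(\rho)\ge(1-1/n)H_n(\rho)\ge H_n(\rho)-1,$$

while $H_\alpha(\bar p)\le H_n(\bar p)$. This completes the lower bound in Theorem 2.

### C.4 The logarithmic loss is necessary

We may assume $m\ge4$. Put $k=\lfloor m/(2\log m)\rfloor\ge1$, so that $k^k\le2^{m/2}$. Include each Pauli operator in a set $\mathcal S$ independently with probability $1/D$, and let $O\propto\sum_{P\in\mathcal S}P$.

For a fixed Clifford, the numbers of nonzero entries in the $D$ rows of $\mathsf M$ are independent $\mathrm{Binomial}(D,1/D)$ variables. Each is at least $k$ with probability at least $k^{-k}/4$. By the Chernoff bound, at least $D2^{-m/2}/8$ rows have $k$ or more entries, except with probability $e^{-\sqrt D/32}$.

There are fewer than $2^{4n^2}$ symplectic maps. For large $n$, a union bound gives one set $\mathcal S$ that has this property for every Clifford and satisfies $D/2\le|\mathcal S|\le2D$.

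For this set, $H_\alpha(\bar p)\ge n-1$. The diagonal entries of $\rho$ are the row counts divided by $|\mathcal S|$. Since $\alpha\ge m$, every Clifford has

$$\|\rho\|_\alpha\ge\frac k{2D}\Big(\frac{D2^{-m/2}}8\Big)^{1/\alpha}\ge\frac k8D^{1/\alpha-1}.$$

Hence $H_\alpha(\rho)\le n-\log k+6$. Since $\log k\ge\log m-\log\log m-2$, Theorem 2 is proved. ∎

## D. BKE bounds the reachable SE

We prove Theorem 3. The ket marginal of $|O\rangle$ is $O^2$, whose von Neumann entropy is $r$.

### D.1 Without magic

Let $\omega$ be any full-rank density matrix. For every operator $X$, Cauchy–Schwarz gives $|\langle P|\omega^{1/2}X\rangle|^2\le\|X\|_2^2/D$. Also $\|\omega^{1/2}X\|_2\le\|X\|_2$. These two bounds imply

$$\Lambda_{\rm Pauli}+\frac4D\le\frac5D\,\omega^{-1}\otimes I_{\rm bra}.$$

Lemmas 2 and 3, in the limit $\alpha\to1$, give

$$R_{BBC,1}\ge n-\log5+\mathrm{Tr}\,O^2\log\omega .$$

Letting $\omega\to O^2$ proves the first inequality.

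### D.2 Without coherence

Put $\mu_{ij}=\max\{u_i,u_j\}+1/D$. Since $|O_{ij}|^2\le u_i$ and $D\ge16$, the first four terms of $\Lambda_{CBC}$ have entries summing to at most $\frac32\mu_{ij}$. The operator $\Lambda_{\rm diag}+\Lambda_I$ is supported on the span of the $|i\rangle|i\rangle$ and has norm at most 2.

Therefore $\Lambda_{CBC}$ is bounded by the diagonal operator with entries $\mu_{ij}(\frac32+2D\delta_{ij})$. It follows that

$$L_{CBC,1}\ge-\sum_{ij}|O_{ij}|^2\log\mu_{ij}-nw_0-2.\tag{10}$$

If $O$ is traceless, then $\Lambda_I=0$, and $2D$ can be replaced by $\sqrt D$. This replaces $nw_0$ by $nw_0/2$.

Assign each entry $(i,j)$ to row $i$ if $u_i\ge u_j$, and to column $j$ otherwise. This expands $|O\rangle$ in orthonormal vectors $|e_k\rangle$, one for each nonzero partial row or column. Each is a product vector across the bra-ket cut. On the support of $|e_k\rangle$, $\mu_{ij}$ takes a constant value $\mu_k$, and $\sum_k\mu_k\le2\sum_i(u_i+1/D)=4$.

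We finish with the reduction-criterion argument of Ref. [11]. The operator $\xi=\sum_k\mu_k|e_k\rangle\langle e_k|$ satisfies $\xi\le\xi_{\rm ket}\otimes I$, where $\xi_{\rm ket}=\mathrm{Tr}_{\rm bra}\,\xi$. For $\delta>0$,

$$\sum_{ij}|O_{ij}|^2\log\mu_{ij}\le\langle O|\log(\xi+\delta)|O\rangle\le\mathrm{Tr}\,O^2\log(\xi_{\rm ket}+\delta)\le-r+\log(4+D\delta).$$

The last step is the nonnegativity of relative entropy. Letting $\delta\to0$ and combining with Eq. (10) and Theorem 1 gives

$$R_{CBC,1}\ge r-nw_0-4-\log17\ge r-nw_0-9 .\qquad∎$$
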